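\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{main}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp R\'enyi entropy power inequalities in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant in the R\'enyi entropy power inequality for arbitrarily many independent
random vectors in $\R^n$ is determined for the order $p=2$ in every dimension, for all
$p\ge2$ when $n\ge11$, and for $1<p<2$ when $n\ge C_0/(p-1)$. It is approached by sums of many
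generalized Gaussians. For $0<p<1$, a positive constant is shown to exist exactly when $p>n/(n+2)$.
\end{abstract}

\section{Introduction}

Among independent summands with prescribed Shannon entropies, Gaussians give the sum of least
entropy. This is the entropy power inequality (EPI). Its optimal form for R\'enyi entropies is much
less well understood. For a random vector $X$ in $\R^n$ with density $f$, write
\[
h_p(X)=\frac1{1-p}\log\int f^p,\qquad N_p(X)=e^{2h_p(X)/n},
\]
with $h_1$ the Shannon entropy and $h_\infty(X)=-\log\|f\|_\infty$. Wang and Madiman reduced the
problem to spherically symmetric summands.

\begin{thm}\label{thm:wm}\cite{WM}
Let $X_1,\dots,X_k$ be independent with densities, and let $X_1^*,\dots,X_k^*$ be independent with the
spherically symmetric decreasing rearrangements of these densities. For $p\in(0,\infty]\setminus\{1\}$,
we have $h_p(X_i^*)=h_p(X_i)$ and $h_p(\sum X_i)\ge h_p(\sum X_i^*)$.
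\end{thm}

This lower bound still depends on the whole profile of every summand. The purpose of this paper is to
pass from it to the optimal bound in terms of $\sum N_p(X_i)$ alone.

For $p>n/(n+2)$, $p\neq1$, put $q=p/(p-1)$, and let $Z$ be the generalized Gaussian with density
\[
z(x)\propto\Big(1-\frac{|x|^2}{n+2q}\Big)_+^{1/(p-1)} .
\]
For $p=\infty$ we take $q=1$, and $Z$ is uniform on a ball. The covariance of $Z$ is that of the standard
Gaussian vector $G$. Define $c_{p,n}=N_p(G)/N_p(Z)$. For $p>1$,
\[
c_{p,n}=p^{\frac1{p-1}}\left(\frac{q^q\,\Gamma(q+\frac n2+1)}{(q+\frac n2)^{q+n/2}\,\Gamma(q+1)}\right)^{2/n}.
\]

\begin{main}
There is an absolute constant $C_0$ with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[(i)] $p=2$ and $n\ge1$;
\item[(ii)] $2\le p\le\infty$ and $n\ge11$;
\item[(iii)] $1<p<2$ and $n\ge C_0/(p-1)$.
\end{enumerate}
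Then for every $k$ and all independent random vectors $X_1,\dots,X_k$ with densities on $\R^n$,
\begin{equation}\label{eq:main}
N_p(X_1+\dots+X_k)\ \ge\ N_p(X_1^*+\dots+X_k^*)\ \ge\ c_{p,n}\sum_{i=1}^kN_p(X_i).
\end{equation}
For these $p$ and $n$, no larger constant is valid for all $k$.
\end{main}

Let $Z_i$ be the dilate of $Z$ with $h_p(Z_i)=h_p(X_i)$, and let $G_i$ be Gaussian with the covariance of
$Z_i$, all these vectors being independent. Wang and Madiman \cite[Conjecture IV.3]{WM} proposed that
$h_p(\sum X_i)\ge h_p(\sum Z_i)$. This was disproved for $p=2$, $n=1$ by Jaye, Livshyts, Paouris and
Pivovarov \cite{JLPP}. Inequality \eqref{eq:main} is the corrected statement
$h_p(\sum X_i)\ge h_p(\sum G_i)$, and it shows that generalized Gaussians are extremal
in the limit of many summands.

Let us compare this with earlier work. Bobkov and Chistyakov \cite{BC} obtained the constant
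$p^{1/(p-1)}/e$ for $p>1$, and Ram and Sason \cite{RS} improved it for each fixed $k$. Wu and Li \cite{WL}
recently showed that these constants are optimal among those that do not depend on the dimension.
In a fixed dimension, the best constant seems to have been known for no order $0<p<\infty$ other than $1$.
For $p=\infty$ it equals $1/2$ if $n=1$ \cite{BC2}, and $c_{\infty,n}$ if $n\ge2$. The latter result is due
to Madiman, Melbourne and Xu \cite{MMX}, and its stability is studied in \cite{BRT}. At $p=2$, the Main
Theorem replaces $2/e\approx0.736$ by
\[
c_{2,1}=\frac{36\pi}{125}\approx0.905\ \text{ on the line},\qquad c_{2,2}=\frac89\ \text{ in the plane}.
\]

For $p<1$, constants independent of $k$ were known under concavity assumptions \cite{MM,LMM}.
Li, Marsiglietti and Melbourne \cite{LMM} showed that for general densities no such constant exists when
$p<n/(n+2)$. We find the exact range.

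\begin{thm}\label{thm:below}
Let $0<p<1$ and $n\ge1$. An inequality $N_p(\sum X_i)\ge c\sum N_p(X_i)$ holds with some $c>0$, for all
$k$ and all independent $X_i$ with densities on $\R^n$, if and only if $p>n/(n+2)$. In that case
necessarily $c\le c_{p,n}$. Moreover, every $c<c_{p,n}$ is valid as soon as
$\max N_p(X_i)\le\delta\sum N_p(X_i)$, where $\delta=\delta(c,p,n)>0$.
\end{thm}

One would like \eqref{eq:main} for all $n$ and all $p>n/(n+2)$. That statement is false for $n=1$ and large $p$,
and we do not decide the other cases outside the Main Theorem; see Section~\ref{sec:rest}.

The paper is arranged as follows. Section~\ref{sec:basic} normalizes the problem and proves optimality, and
Section~\ref{sec:pre} gives a Fourier criterion for \eqref{eq:main}. Sections~\ref{sec:two},
\ref{sec:large} and \ref{sec:small} prove the three cases of the Main Theorem.
Section~\ref{sec:below} proves Theorem~\ref{thm:below}.

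The following \textbf{notation} is used throughout.
\begin{enumerate}
\item $\nu=n/2$, $\ \alpha=\nu/q$, $\ m=n+2q=2q(1+\alpha)$.
\item $\gamma$ is the density of $G$, $f_X$ is the density of $X$, and $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$.
\item $U,U_1,U_2,\dots$ are independent and uniform on the centered ball of radius $\sqrt{n+2}$, so that their
covariance is the identity.
\item $P_\nu(t)=\Gamma(\nu)^{-1}\int_0^ts^{\nu-1}e^{-s}ds$ and $r(x)=\Gamma(x+1)\big(\frac2{x+1}\big)^x$.
\item ``Symmetric decreasing'' means a nonincreasing function of $|x|$.
\end{enumerate}

\section{Basic facts about symmetric summands}\label{sec:basic}

We use the moment-entropy inequality of \cite{CHV,LYZ}: for $p>n/(n+2)$,
\begin{equation}\label{eq:mom}
N_p(X)\le N_p(Z)\,\E|X|^2/n .
\end{equation}

Let $\F$ be the set of symmetric decreasing densities with $h_p\ge h_p(Z)$. Convolution does not decrease
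$N_p$, so we may assume $0<N_p(X_i)<\infty$ in \eqref{eq:main}. By Theorem~\ref{thm:wm} and scaling, it
then suffices to prove
\begin{equation}\label{eq:goal}
h_p(S)\ge h_p(G),\qquad S=\sum_i\sqrt{\lambda_i}\,X_i,
\end{equation}
where $\lambda_i>0$, $\sum\lambda_i=1$, and the $X_i$ are independent with densities $f_i\in\F$.
We keep this normalization from now on, and put $\mu=\sum\lambda_i^2$.

Optimality is immediate. Take $X_i$ distributed as $Z$ and $\lambda_i=1/k$. Then $S$ converges weakly to $G$.
Testing against continuous functions of compact support gives $\liminf\|f_S\|_p\ge\|\gamma\|_p$ for $p>1$,
that is, $\limsup N_p(S)\le c_{p,n}N_p(Z)$.

By the layer cake formula we may write $X_i=R_iU_i$, with $R_i>0$ and all variables independent.

\begin{lem}\label{lem:shrink}
For $p\ne1$, replacing each $R_i$ by a smaller positive function of $R_i$ does not increase $h_p(S)$.
\end{lem}
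\begin{proof}
Convolutions of symmetric decreasing functions are symmetric decreasing. Hence
$\PP(|S|\le t)=\E\phi(R_iU_i)$ with $\phi$ symmetric decreasing, and this can only grow when $R_i$ shrinks.
The new density of $S$ therefore majorizes the old one, and \cite[Proposition VII.3]{WM} gives the claim.
\end{proof}

\begin{lem}\label{lem:holder}
Let $p>1$ and let $X$ have density in $\F$. Then for $t>0$,
\begin{equation}\label{eq:holder}
\E(t-|X|^2)_+\le2q\,(t/m)^{1+\alpha}.
\end{equation}
Also $h_1(G)-h_p(Z)\le\frac12\log(1+\alpha)$.
\end{lem}
\begin{proof}
By H\"older's inequality the left side of \eqref{eq:holder} is at most $\|z\|_p\|(t-|x|^2)_+\|_q$, which is
proportional to $t^{1+\alpha}$. Equality holds for $X=Z$ and $t=m$, with value $m-n=2q$. This proves
\eqref{eq:holder}, and it also gives
\[
e^{h_p(Z)}=(2q)^{-q}\int(m-|x|^2)_+^q\,dx
=(2\pi)^\nu\,\frac{(q+\nu)^{q+\nu}\,\Gamma(q+1)}{\Gamma(q+\nu+1)\,q^q}.
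\]
Thus $h_1(G)-h_p(Z)=s(q+\nu)-s(q)$, where $s(x)=\log(\Gamma(x+1)e^xx^{-x})$ satisfies $s'(x)<1/(2x)$.
\end{proof}

The next lemma is the method of \cite{BC,RS}. It disposes of sums with a few dominant terms.

\begin{lem}\label{lem:young}
Let $p>1$, and let $Y_i$ be independent with $h_p(Y_i)\ge H$. Then
\[
h_p\Big(\sum\sqrt{\lambda_i}\,Y_i\Big)\ge h_p(G)+H-h_1(G)+\alpha\mu/2 .
\]
In particular, \eqref{eq:goal} holds whenever $\alpha\mu\ge\log(1+\alpha)$.
\end{lem}
\begin{proof}
Define $p_i\le p$ by $1-1/p_i=\lambda_i/q$. The sharp Young inequality \cite{Bec,BL,DCT} reads
\[
h_p\Big(\sum\sqrt{\lambda_i}\,Y_i\Big)-h_p(G)\ge\sum\lambda_i\big(h_{p_i}(Y_i)-h_{p_i}(G)\big).
\]
Here $h_{p_i}(Y_i)\ge H$, and $h_s(G)=\nu\log2\pi+\nu\frac{\log s}{s-1}\le h_1(G)-\frac\nu2(1-\frac1s)$ for $s>1$.
The last assertion follows from Lemma~\ref{lem:holder}.
\end{proof}

\section{Preliminaries for the orders $p\ge2$}\label{sec:pre}

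The following criterion adapts Ball's approach to cube slicing \cite{Ball}, with a comparison of levels in
the spirit of Nazarov and Podkorytov \cite{NP}.

\begin{lem}\label{lem:crit}
Let $p\ge2$ and $t_0>0$. Suppose that for every $i$ we have $\lambda_i\le q/2$ and
\begin{equation}\label{eq:crit}
|\hat f_i(\xi)|\le e^{-\min(|\xi|^2,\,t_0)/2}\quad(\xi\in\R^n),\qquad
\|f_i\|_2^2\le P_\nu(t_0)\|\gamma\|_2^2 .
\end{equation}
Then \eqref{eq:goal} holds.
\end{lem}
\begin{proof}
Let $\theta=e^{-t_0/2}$, and let $g(\xi)$ equal $e^{-|\xi|^2/2}$ for $|\xi|^2\le t_0$ and $0$ elsewhere.
For $s\ge2$, the function $\psi(x)=x^s-\theta^{s-2}x^2$ is nonpositive on $[0,\theta]$, vanishes at $\theta$,
and is nondecreasing on $[\theta,\infty)$. So the first condition gives $\psi(|\hat f_i|)\le\psi(g)$.
By Plancherel's theorem, the second says that $\int|\hat f_i|^2\le\int g^2$. Hence
$\int|\hat f_i|^s\le\int g^s\le(2\pi/s)^\nu$. By H\"older's inequality,
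\[
\int|\hat f_S|^q\le\prod_i\Big(\lambda_i^{-\nu}\int|\hat f_i|^{q/\lambda_i}\Big)^{\lambda_i}
\le(2\pi/q)^\nu=\int\hat\gamma^q .
\]
The sharp Hausdorff--Young inequality \cite{Bec} states that
$\|f_S\|_p/\|\hat f_S\|_q\le\|\gamma\|_p/\|\hat\gamma\|_q$, and the claim follows.
\end{proof}

We also need some classical facts about Bessel functions \cite[\S13.74 and Ch.~XV]{Wat}. Write $j_{\nu,l}$ for
the positive zeros of $J_\nu$, and
\[
\Lambda_\nu(u)=\Gamma(\nu+1)(2/u)^\nu J_\nu(u)=\prod_l\big(1-u^2/j_{\nu,l}^2\big).
\]
The uniform laws on the unit ball and the unit sphere have Fourier transforms $\Lambda_\nu(|\xi|)$ and
$\Lambda_{\nu-1}(|\xi|)$. The zeros of $J_\nu$ and $J_{\nu+1}$ interlace, and the positive critical points of
$\Lambda_\nu$ are the $j_{\nu+1,l}$. For $\nu\ge1$,
\begin{equation}\label{eq:zeros}
\sum_lj_{\nu,l}^{-2}=\frac1{4(\nu+1)},\quad
\sum_lj_{\nu,l}^{-4}=\frac1{16(\nu+1)^2(\nu+2)},\quad
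\nu(\nu+2)<j_{\nu,1}^2<2(\nu+1)(\nu+3),
\end{equation}
and $J_\nu(u)^2\le\frac2\pi(u^2-\nu^2)^{-1/2}$ for $u>\nu$. Consequently, for $\nu\ge1$ and $\nu<u\le j_{\nu+1,1}$,
\begin{equation}\label{eq:delta}
\delta_\nu:=\sup_{v\ge j_{\nu,1}}|\Lambda_\nu(v)|\le\sqrt{2/\pi}\;\Gamma(\nu+1)\,(2/u)^\nu\,(u^2-\nu^2)^{-1/4}.
\end{equation}
The function $j_{\nu,1}-\nu$ is positive and concave on $[0,\infty)$ \cite{Elb}, hence nondecreasing.
Since $j_{2,1}>5$ and $j_{13/2,1}>10.5$, we may take $u=\nu+4$ for $n\ge2$, and $u=\nu+5$ for $n\ge11$.

\section{Proof of Main Theorem (i) via Real Zeros}\label{sec:two}

Here $p=q=2$. In low dimensions we do not verify \eqref{eq:crit} for the given summands. We first replace them
by extremal ones, whose Fourier transforms turn out to have only real zeros. The reflection of zeros used
below is a classical device for extreme eigenvectors of Toeplitz matrices; see Connes and van Suijlekom
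\cite{CvS} for a version on an interval.

\begin{prop}\label{prop:real}
Let $K$ be the convolution of a centered isotropic Gaussian density with finitely many (possibly no)
symmetric decreasing densities. Then $\int f\,(K\star f)$ attains its maximum over $\F$ at a density $f$ with
\[
\hat f(\xi)=\prod_j\big(1-|\xi|^2/t_j\big),\qquad 0<t_1\le t_2\le\cdots,\qquad\sum_j1/t_j\ge1/2 .
\]
\end{prop}

\begin{proof}
\noindent{\bf Step 1: The extremal equation.}
We maximize over the larger convex set
\[
\mathcal G=\{g\ge0:\ \|g\|_1\le1,\ \|g\|_2\le\|z\|_2\}.
\]
By the Riesz rearrangement inequality, a maximizing sequence may be taken symmetric decreasing. It is then
dominated by a multiple of $\min(|x|^{-n},|x|^{-n/2})\in L^{3/2}$, so by Helly's theorem a subsequence converges
in $L^{3/2}$. The functional is continuous on $L^{3/2}$ by Young's inequality. Hence there is a symmetric
decreasing maximizer $f\neq0$.

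Both $K$ and $\phi=K\star f$ are smooth and positive, vanish at infinity, and have strictly negative radial
derivative away from the origin. By first order optimality, $f$ maximizes $\int\phi g$ over $g\in\mathcal G$.
Both norm constraints are strict at $g=0$, so there are Lagrange multipliers $a,b\ge0$ such that $f$ maximizes
$\int((\phi-a)g-\frac b2g^2)$ over all nonnegative $g\in L^1\cap L^2$, and $a(1-\int f)=0$.

If $b=0$, then $\phi$ is constant on $\{f>0\}$, which is impossible. So $bf=(\phi-a)_+$. If $a=0$, then
$(\hat K-b)\hat f=0$ and $\hat K$ is constant near the origin, which is also impossible. Therefore $\int f=1$,
the function $f\in\F$ is Lipschitz, and $B=\{f>0\}$ is a bounded ball. Differentiating gives
\begin{equation}\label{eq:eig}
K\star\partial_1f=b\,\partial_1f\quad\text{on }B .
\end{equation}

\noindent{\bf Step 2: A positive quadratic form.}
Let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. On the functions in $L^2(B)$ that are odd in $x_1$,
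convolution with $K$ acts as the integral operator on the half ball $B\cap\{x_1>0\}$ with kernel
$K(x-y)-K(x-\bar y)$. This kernel is bounded, symmetric and strictly positive. By \eqref{eq:eig},
$-\partial_1f$ is a positive eigenfunction. The Perron--Frobenius theorem shows that $b$ is the largest
eigenvalue and is simple. Thus every complex valued $g\in L^2(B)$ that is odd in $x_1$ satisfies
\begin{equation}\label{eq:form}
\int(b-\hat K)\,|\hat g|^2\ge0,
\end{equation}
with equality exactly for the multiples of $\partial_1f$.

\noindent{\bf Step 3: Reflecting a zero.}
As $f$ is radial with compact support, $\hat f(\xi)=F(\xi\cdot\xi)$ with $F$ entire of order at most $1/2$.
Suppose that $F(\tau)=0$ for some nonreal $\tau$. By the Paley--Wiener theorem, the entire function
\[
\xi_1\,F(\xi\cdot\xi)\,\frac{\xi\cdot\xi-\bar\tau}{\xi\cdot\xi-\tau}
\]
is the Fourier transform of some $g\in L^2(B)$ that is odd in $x_1$. On $\R^n$ we have
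$|\hat g|=|\widehat{\partial_1f}|$, so $g$ gives equality in \eqref{eq:form}. But $g$ is not a multiple of
$\partial_1f$, a contradiction.

The zeros of $F$ are therefore real. They are positive, because $F(-t^2)=\int e^{tx_1}f(x)\,dx>0$.
Hadamard's theorem now gives the product. Finally, $\sum1/t_j=-F'(0)=\frac1{2n}\int|x|^2f\ge\frac12$ by \eqref{eq:mom}.
\end{proof}

\begin{proof}[Proof of Main Theorem (i)]
Let $f$ be as in Proposition~\ref{prop:real}. For $|\xi|^2\le t_1$, the product gives
$0\le\hat f(\xi)\le e^{-|\xi|^2/2}$. For larger $\xi$, put
\[
\omega_\nu=\sup_{0\le u\le v}\big(\Lambda_\nu(v)-\Lambda_\nu(u)\big).
\]
Letting $v\to\infty$ shows that $\Lambda_\nu\ge-\omega_\nu$. Since $f$ is a mixture of uniform laws on balls,
$\hat f(\xi)=\E\Lambda_\nu(R|\xi|)$ for some random $R>0$, and $\E\Lambda_\nu(R\sqrt{t_1})=0$.
So for $|\xi|^2\ge t_1$,
\[
-\omega_\nu\le\hat f(\xi)=\E\big[\Lambda_\nu(R|\xi|)-\Lambda_\nu(R\sqrt{t_1})\big]\le\omega_\nu .
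\]
Moreover $\|f\|_2^2\le\|z\|_2^2=r(\nu+1)\|\gamma\|_2^2$. Hence $f$ satisfies \eqref{eq:crit} provided that
\[
\omega_\nu\le e^{-t_0/2}\qquad\text{and}\qquad r(\nu+1)\le P_\nu(t_0).
\]

In view of part (ii), proved in the next section, we need only $n\le10$. For $n=1$, the function $\sin u/u$ is
always greater than $-0.218$, and is less than $0.129$ beyond its first zero. For $n\ge2$ we use
$\omega_\nu\le2\delta_\nu$ and \eqref{eq:delta} with $u=\nu+4$. This gives the following table, in which each bound
holds for every dimension in its column.
\[
\begin{array}{c|ccccc}
n&1&2&3,4&5,6,7&8,9,10\\ \hline
t_0&2&2.4&3.18&4.2&5.5\\
\omega_\nu\le&0.347&0.289&0.2023&0.118&0.057\\
e^{-t_0/2}\ge&0.367&0.301&0.2039&0.122&0.063\\
r(\nu+1)\le&0.952&0.889&0.821&0.681&0.494\\
P_\nu(t_0)\ge&0.954&0.909&0.826&0.701&0.550
\end{array}
\]

Now fix $\eps>0$ and take $G$ independent of $S$. As a function of a single $f_i$, the quantity
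$\|f_{S+\eps G}\|_2^2$ is a positive multiple of $\int f_i\,(K\star f_i)$, with $K$ as in
Proposition~\ref{prop:real}. Replace $f_1,\dots,f_k$ in turn by the corresponding maximizers, and call the
resulting sum $S'$. Lemma~\ref{lem:crit} applies to $S'$, so
\[
\|f_{S+\eps G}\|_2\le\|f_{S'+\eps G}\|_2\le\|f_{S'}\|_2\le\|\gamma\|_2 .
\]
Letting $\eps\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Main Theorem (ii) via Convex Ordering}\label{sec:large}

Let $p\ge2$ and $n\ge11$, so that $1\le q\le2$ and $2\alpha\ge\nu$. In this range every density in $\F$ satisfies
\eqref{eq:crit} for a suitable $t_0$.

\begin{lem}\label{lem:env}
If $\delta_\nu\le(1-t_0/\nu)e^{-t_0/2}$, then $|\hat f(\xi)|\le e^{-\min(|\xi|^2,t_0)/2}$ for all $f\in\F$.
\end{lem}
\begin{proof}
The function $\varphi(t)=(1-\frac t{2\alpha})e^{-t/2}$ is convex and decreasing on $[0,2\alpha]$, and
$t_0<\nu\le2\alpha$. So $\Phi(t)=\varphi(\min(t,t_0))$ is convex, nonincreasing, and at least $\delta_\nu$.

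Write $\Lambda_{\nu-1}(\sqrt{mt})=\prod(1-b_lt)$ with $b_1>b_2>\cdots$. By \eqref{eq:zeros},
$\sum b_l=\frac12+\frac1{2\alpha}$. Also $b_1\ge\frac1{2\alpha}$, because $j_{\nu-1,1}^2<2\nu(\nu+2)\le2\alpha m$.
Since $(1-bt)e^{bt}$ decreases in $b\ge0$, we get for $t\le1/b_1$
\[
\Lambda_{\nu-1}(\sqrt{mt})\le(1-b_1t)\,e^{b_1t}\,e^{-t/2-t/(2\alpha)}\le\varphi(t)\le\Phi(t).
\]
On $[j_{\nu-1,1},j_{\nu,1}]$ we have $\Lambda_{\nu-1}\le0$. Hence $\Lambda_{\nu-1}(u)\le\Phi(u^2/m)$ for all $u\le j_{\nu,1}$.

Let $X$ be uniform on a centered ball of radius $\rho$. We claim that
\begin{equation}\label{eq:Phi}
|\hat f_X(\xi)|\le\E\,\Phi\big(|\xi|^2|X|^2/m\big).
\end{equation}
If $\rho|\xi|\le j_{\nu,1}$, this follows from $0\le\hat f_X(\xi)=\E\Lambda_{\nu-1}(|\xi||X|)$. Otherwise it follows from
$\Phi\ge\delta_\nu$. By mixing, \eqref{eq:Phi} holds for every $X$ with density in $\F$.

Let $Y$ have distribution function $(t/m)^\alpha$ on $[0,m]$. Inequality \eqref{eq:holder} says that
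$\E(t-|X|^2)_+\le\E(t-Y)_+$ for $t\le m$. This persists for $t>m$, where the right side has slope $1$.
As $\Phi$ is a constant plus a positive mixture of functions $(t-\cdot)_+$, we may replace $|X|^2$ by $Y$ in
\eqref{eq:Phi}. The resulting bound is nonincreasing in $t=|\xi|^2$, and for $t\le t_0$ it equals
\[
\alpha t^{-\alpha}\int_0^ts^{\alpha-1}\varphi(s)\,ds=e^{-t/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem (ii)]
Suppose first that some $\lambda_i>q/2$. Then $\alpha\mu\ge q\nu/4$. For $n\ge20$ this is at least
$\nu/4\ge\log(1+\nu)$, and Lemma~\ref{lem:young} applies.

To cover all $n\ge11$, we keep the exact Gaussian terms in the proof of that lemma. Let
$\kappa(x)=x+(1-x)\log(1-x)=\sum_{j\ge2}\frac{x^j}{j(j-1)}$. Then
$\lambda_i(h_1(G)-h_{p_i}(G))=\nu q\,\kappa(\lambda_i/q)$, so that
\[
h_p(S)-h_p(G)\ge\nu q\,\kappa(1/2)-\big(h_1(G)-h_p(Z)\big).
\]
By Lemma~\ref{lem:holder} the right side is nonnegative if $q\nu(1-\log2)\ge\log(1+\nu/q)$. This holds
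at $q=1.1$, $\nu=5.5$, where the two sides are $1.856\ldots$ and $\log 6=1.791\ldots$, and hence for all larger $q$ and $\nu$.

If $q\le1.1$, use instead $N_p(S)\ge\lambda_iN_p(Z)\ge\frac q2N_p(U)$, where the last step is \eqref{eq:mom}.
Here $N_p(U)=4\pi\,r(\nu)^{-1/\nu}$ increases with $n$, and $r(11/2)^{-2/11}>1.16$.
Also $N_p(G)=2\pi(1+1/x)^x$ with $x=q-1$. The function $(1+1/x)^x/(1+x)$ increases on $(0,0.1]$ and is less than
$1.156$ at $0.1$. So again $N_p(S)\ge N_p(G)$.

We may now assume that all $\lambda_i\le q/2$. By \eqref{eq:mom}, $h_2(X_i)\ge h_p(Z)\ge h_p(U)=h_2(U)$, that is,
$\|f_i\|_2^2\le r(\nu)\|\gamma\|_2^2$. By Lemmas~\ref{lem:crit} and \ref{lem:env}, it remains to find $t_0$ with
\begin{equation}\label{eq:two}
\delta_\nu\le(1-t_0/\nu)e^{-t_0/2},\qquad r(\nu)\le P_\nu(t_0).
\end{equation}
For $n\le19$, the bound \eqref{eq:delta} with $u=\nu+5$ gives the following table.
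\[
\begin{array}{c|ccccc}
n&11&12&13,14&15,16&17,18,19\\ \hline
t_0&4.9&5.3&5.8&6.5&7\\
\delta_\nu\le&0.0085&0.0069&0.0056&0.0039&0.0027\\
(1-t_0/\nu)e^{-t_0/2}\ge&0.0094&0.0082&0.0059&0.0051&0.0053\\
r(\nu)\le&0.441&0.392&0.348&0.272&0.212\\
P_\nu(t_0)\ge&0.451&0.436&0.361&0.327&0.216
\end{array}
\]

For $\nu\ge10$, take $t_0=(\nu+5)/2\le3\nu/4$. Stirling's formula and $(1+5/\nu)^\nu\ge1.5^{10}$ give
\[
D:=\Gamma(\nu+1)\,t_0^{-\nu}\le0.044\sqrt\nu\,(2/e)^\nu\le e^{-t_0/2},
\]
where the last step uses $\sqrt\nu\,(2e^{-3/4})^\nu<2$. By \eqref{eq:delta}, $\delta_\nu\le D/4$, which proves the
first inequality in \eqref{eq:two}. Next, $t_0/(\nu+j)\ge1/2$ for $j\le5$, so
\[
P_\nu(t_0)=\frac{e^{-t_0}}D\sum_{j\ge0}\frac{t_0^{\,j}}{(\nu+1)\cdots(\nu+j)}
\ge\frac{1.96\,e^{-t_0}}D\ge\frac{3.6\,(1.12)^\nu}{\sqrt\nu}\Big(\frac2e\Big)^\nu
\ge\sqrt{1+\nu}\,\Big(\frac2e\Big)^\nu .
\]
The right side is at least $r(\nu)$, by Lemma~\ref{lem:holder} with $q=1$.
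\end{proof}

\section{Proof of Main Theorem (iii) via Sums of Uniforms}\label{sec:small}

Let $1<p<2$. The Hausdorff--Young inequality is no longer available, so we condition on the radii $R_i$.
A sum of uniform vectors has R\'enyi entropy above the Gaussian value by a multiple of $\mu$. (For equal
weights on the line, this effect appears in the expansions of \cite{BM}.) We show that for large $\alpha$ this gain
outweighs the loss caused by the randomness of the radii. In this section $c$ and $C$ denote positive absolute
constants, which may change from line to line.

\begin{lem}\label{lem:balls}
For every $A\ge1$ there are $\mu_0,\alpha_0>0$, depending only on $A$, such that $W=\sum\sqrt{\lambda_i}\,U_i$ satisfies
$h_p(W)\ge h_p(G)+A\mu$ whenever $\mu\le\mu_0$ and $\alpha\ge\alpha_0$.
\end{lem}

\begin{proof}
Since $n\ge4\alpha$, we may assume that $n$ is large. Put $T=n/\sqrt\mu$ and $c_0=10^{-3}$. Then $\lambda_iT\le n$,
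and any error of the form $C^ne^{-cT}$ is at most $\mu/n$ once $\mu_0$ is small.

\noindent{\bf Step 1: The Laplace transform of $U$.}
Let $\zeta=x+i\xi$ and $w=\zeta\cdot\zeta=|x|^2-|\xi|^2+2ix\cdot\xi$, so that $|w|\le|x|^2+|\xi|^2$. By \eqref{eq:zeros},
\[
\ell(\zeta):=\E e^{\zeta\cdot U}=\Lambda_\nu\big(\sqrt{-(n+2)w}\big)=\prod_l(1+a_lw),
\]
where $0<a_l\le4/n$, $\sum a_l=\frac12$ and $\sum a_l^2=\frac1{2(n+4)}$. In particular $\ell(x)\le e^{|x|^2/2}$. We claim that
\begin{align}
\log|\ell(\zeta)|&\le\frac{\re w}2+\frac{(\im w)^2-\frac14(\re w)^2}{2(n+4)}&&\text{if }|w|\le n/10,\label{eq:a}\\
|\ell(\zeta)|&\le e^{-|\xi|^2/7}&&\text{if }7|x|^2\le|\xi|^2\le n/5,\label{eq:b}\\
|\ell(\zeta)|&\le e^{-cn}&&\text{if }|x|^2\le c_0n,\ |\xi|^2\ge n/5.\label{eq:c}
\end{align}
For \eqref{eq:a}, use $\log|1+u|\le\re u-\frac14(\re u)^2+(\im u)^2$ for $|u|\le0.4$.
For \eqref{eq:b}, use $|1+u|^2\le e^{2\re u+|u|}$ for $|u|\le1$, and $2\re w+|w|\le-\frac47|\xi|^2$.
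For \eqref{eq:c}, choose $u=\sqrt{-(n+2)w}$ in the closed upper half plane. Then $|u|\ge0.87\nu$ and
$\im u\le\sqrt{n+2}\,|x|$. Since $|J_\nu|\le1$ on the real axis, the Phragm\'en--Lindel\"of principle gives
$|J_\nu(u)|\le e^{\im u}$. Stirling's formula then yields $|\ell(\zeta)|\le C\sqrt n\,e^{-0.083n+0.032n}$.

\noindent{\bf Step 2: The density of $W$.}
Let $L(\zeta)=\prod\ell(\sqrt{\lambda_i}\,\zeta)$ and $|y|^2\le c_0T$. Fourier inversion of $e^{y\cdot x}f_W(x)$ at $x=y$ gives
\[
f_W(y)\le(2\pi)^{-n}e^{-|y|^2}\int|L(y+i\xi)|\,d\xi .
\]
By \eqref{eq:a}, the region $|\xi|^2\le T/20$ contributes to the integral at most
\[
\int e^{(|y|^2-|\xi|^2)/2+2\mu(y\cdot\xi)^2/n}\,d\xi\le(2\pi)^\nu e^{|y|^2/2+4\mu|y|^2/n}.
\]
By H\"older's inequality, the remaining region contributes at most $\max_iI_i$, where
\[
I_i=\int_{|\xi|^2>T/20}\big|\ell\big(\sqrt{\lambda_i}\,(y+i\xi)\big)\big|^{1/\lambda_i}d\xi .
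\]
Where $\lambda_i|\xi|^2\le n/5$, the integrand is at most $e^{-|\xi|^2/7}$ by \eqref{eq:b}. Elsewhere we use \eqref{eq:c},
together with Plancherel's bound $\int|\ell(x+i\xi)|^2d\xi\le(2\pi)^n\ell(2x)\le C^n$ for $|x|^2\le c_0n$. Thus
$I_i\le C^n(e^{-cT}+\lambda_i^{-\nu}e^{-cn/\lambda_i})\le\mu$ for small $\mu_0$, and
\begin{equation}\label{eq:dens}
f_W(y)\le(2\pi)^{-\nu}e^{\mu}\,e^{-(1-8\mu/n)|y|^2/2}\qquad(|y|^2\le c_0T).
\end{equation}
As $f_W$ is symmetric decreasing, also $f_W\le(2\pi)^{-\nu}e^\mu$ everywhere.

\noindent{\bf Step 3: Integration.}
Put $\eps=p-1$ and $\eps'=\eps(1-8\mu/n)$. By \eqref{eq:dens},
\[
\int f_W^p=\E f_W(W)^\eps\le(2\pi)^{-\nu\eps}e^{\eps\mu}\Big(\E e^{-\eps'|W|^2/2}+\PP(|W|^2>c_0T)\Big).
\]
The last probability is at most $2^\nu e^{-c_0T/4}$, since $\E e^{|W|^2/4}=\E L(G/\sqrt2)\le2^\nu$. By \eqref{eq:a},
\begin{align*}
\E e^{-\eps'|W|^2/2}=\E L(i\sqrt{\eps'}\,G)
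&\le\E e^{-\eps'|G|^2/2-c\mu\eps^2|G|^4/n}+\PP(|G|^2>T/10)\\
&\le(1+\eps')^{-\nu}\big(1-c\min(1,\mu\eps^2n)\big)+C^ne^{-cT}.
\end{align*}
In the last line we rescaled $G$ and used $\PP(|G|^2\ge n/2)\ge1/2$. Now
$(1+\eps')^{-\nu}\le p^{-\nu}e^{4\eps\mu}$, $\ \int\gamma^p=(2\pi)^{-\nu\eps}p^{-\nu}$, and $\eps n\ge2\alpha$. Therefore
\[
\frac{\int f_W^p}{\int\gamma^p}\le e^{5\eps\mu}\Big(1-c\,\eps\mu\min(\mu_0^{-1},\alpha_0)+\eps\mu\Big)\le e^{-A\eps\mu}
\]
when $\mu_0$ is small and $\alpha_0$ is large.
\end{proof}

\begin{lem}\label{lem:radii}
Let $\beta=\alpha/2\ge1$, $\ \rho_i=\min(R_i^2,1+1/\beta)$ and $V=\sum\lambda_i\rho_i$. Then $\E\rho_i\ge1$, and there are
absolute constants $C_1\ge1$ and $\mu_1>0$ such that $\E V^{-3\alpha}\le1+C_1\mu/q$ whenever $\mu\le\mu_1$.
\end{lem}

\begin{proof}
We have $\E[\,|X_i|^2\mid R_i]=nR_i^2$ and $1+1/\beta\ge m/n$. Jensen's inequality and \eqref{eq:holder} with $t=m$ give
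$\E\rho_i\ge\E\min(|X_i|^2,m)/n\ge1$.

Next we bound a negative moment. Define $t$ by $(t/n)^\beta=\frac{2q+1}{q+1}$, so that $t/n\le1+1/\beta$. Put
$\phi(x)=((|x|^2/t)^{-\beta}-1)_+$, and let $Y$ have density proportional to $\phi^{q-1}$. Since $\nu/\beta=2q$, the variable
$(|Y|^2/t)^\beta$ has the Beta$(q+1,q)$ law. Hence $\E\phi(Y)=1$ and $\E(|Y|^2/n)^\beta=1$. The latter gives
$\E|Y|^2\le n$, so $\|f_i\|_p\le\|z\|_p\le\|f_Y\|_p$ by \eqref{eq:mom}. H\"older's inequality is an equality for $Y$, and so
\[
\E\phi(X_i)\le\|f_Y\|_p\|\phi\|_q=\E\phi(Y)=1 .
\]
Equivalently, $\E\min(|X_i|^2,t)^{-\beta}\le2t^{-\beta}$. By Jensen's inequality again,
\begin{equation}\label{eq:neg}
\E\rho_i^{-\beta}\le2(n/t)^\beta\le1+1/q .
\end{equation}

Put $x_i=\beta(\rho_i-1)\le1$ and $d_i=\E x_i\in[0,1]$, and let
\[
d=\sum\lambda_id_i,\qquad\eta=\sum\lambda_i^2(1/q+d_i)\le\mu/q+\sqrt\mu\,d .
\]
Let $g(x)=e^{-x}-1+x$. Since $e^{-x_i}\le\rho_i^{-\beta}$, we have $\E g(x_i)\le1/q+d_i$. The function $g(x)/x^2$ is
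decreasing, with values $1/2$ at $0$ and $1/e$ at $1$. So $x^2\le e\,g(x)$ and $g(sx)\le2s^2g(x)$ for $x\le1$ and
$0\le s\le1$. Taking $\mu_1\le18^{-2}$ and $s=18\lambda_i$, we obtain
\begin{equation}\label{eq:mgf}
\Var V\le e\eta,\qquad\E e^{-18\beta(V-1)}\le e^{-18d+648\eta}\le1-d/2+C\eta .
\end{equation}

For $V\ge1/6$ we have $(6\beta+1)|\log V|\le18\beta|V-1|$. Comparing derivatives on each side of $V=1$ gives
\[
V^{-6\beta}\le\tfrac23+\tfrac13e^{-18\beta(V-1)}\qquad(V\ge1/6).
\]
To treat the event $V<1/6$, split the indices into two groups, each of weight at least $1/3$. On this event both partial
sums of $V$ lie at least $1/6$ below their means. By independence and Chebyshev's inequality,
$\PP(V<1/6)\le(36\Var V)^2$. Also $V\ge\prod\rho_i^{\lambda_i}$, so \eqref{eq:neg} gives $\E V^{-12\beta}\le2^{12}$.
By the Cauchy--Schwarz inequality, $\E[V^{-6\beta};V<1/6]\le C\eta$.

Together with \eqref{eq:mgf}, these bounds give $\E V^{-6\beta}\le1-d/6+C\mu/q+C\sqrt\mu\,d$. The lemma follows when $\mu_1$ is small.
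\end{proof}

\begin{proof}[Proof of Main Theorem (iii)]
Apply Lemma~\ref{lem:balls} with $A=3C_1$, and set $\mu_*=\min(\mu_1,\mu_0/16,1/A)$. Since $\alpha\ge C_0/4$, we can choose
$C_0$ so that $\alpha\ge\max(2,\alpha_0)$ and $\alpha\mu_*\ge\log(1+\alpha)$. If $\mu\ge\mu_*$, Lemma~\ref{lem:young} applies.

Suppose that $\mu<\mu_*$. By Lemma~\ref{lem:shrink}, we may replace $S$ by $\sum\sqrt{\lambda_i\rho_i}\,U_i$. Let
$\Xi\,\|\gamma\|_p$ be the $L^p$ norm of the conditional density of this sum given the $\rho_i$. By Minkowski's
inequality it suffices to show that $\E\,\Xi\le1$.

Put $Q=\sum\lambda_i^2\rho_i^2$, so that $Q\le4\mu$ and $\E Q\ge\mu$. If $V\ge1/2$, the weights $\lambda_i\rho_i/V$ have sum of
squares $Q/V^2\in[Q/4,\mu_0]$. Lemma~\ref{lem:balls} and the arithmetic-geometric mean inequality give
\begin{equation}\label{eq:Xi}
\Xi\le V^{-\alpha}e^{-AQ/(4q)}\le\tfrac13V^{-3\alpha}+\tfrac23e^{-3AQ/(8q)} .
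\end{equation}
If $V<1/2$, apply Lemma~\ref{lem:young} to the $U_i$. Lemma~\ref{lem:holder} with $q=1$ allows $H=h_1(G)-\nu/2$. This gives
$\Xi\le(\sqrt e/V)^\alpha\le\frac13V^{-3\alpha}$, so $\Xi$ is again at most the right side of \eqref{eq:Xi}. Finally,
$e^{-x}\le1-x/2$ on $[0,1]$, and Lemma~\ref{lem:radii} yields
\[
\E\,\Xi\le1+\frac\mu q\Big(\frac{C_1}3-\frac A8\Big)\le1 .\qedhere
\]
\end{proof}

\section{Another range: Orders below one}\label{sec:below}

We now prove Theorem~\ref{thm:below}. Let $0<p<1$ and $b=n(1-p)/p$, so that $\|f_{aX}\|_p=a^b\|f_X\|_p$ for $a>0$.
The condition $p>n/(n+2)$ means that $b<2$. We use two standard facts. The first is the reverse Minkowski inequality:
$\|\cdot\|_p$ is superadditive on sums and mixtures of nonnegative functions. The second is that symmetric decreasing
densities converging weakly to $\gamma$ converge to it almost everywhere, and hence in $L^1$.

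\begin{proof}[Proof of the lower bounds]
Let $b<2$, and normalize so that $\|f_i\|_p=\|z\|_p$. It suffices to prove that
$\liminf\|f_S\|_p\ge\|\gamma\|_p$ along any sequence of sums with $\lambda_*=\max\lambda_i\to0$. This gives the last
assertion of the theorem. The sums with $\lambda_*>\delta$ are then covered by $N_p(S)\ge\lambda_*N_p(Z)$.

Choose $\eta\to0$ so slowly that $\eta/\sqrt{\lambda_*}\to\infty$ and $e^{-2/\eta^2}\lambda_*^{b/2-1}\to\infty$. Put
\[
K_i=\eta/\sqrt{\lambda_i},\qquad v_i=\E\min(R_i,K_i)^2,\qquad v=\sum\lambda_iv_i .
\]
After passing to a subsequence, we are in one of two cases.

\noindent{\bf Case 1: $\liminf v\ge1$.}
Replace $R_i$ by $\min(1,v^{-1/2})\min(R_i,K_i)$. The summands are now bounded by $\eta\sqrt{n+2}$, and the covariance of their
sum tends to the identity. The claim follows from the central limit theorem, Fatou's lemma and Lemma~\ref{lem:shrink}.

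\noindent{\bf Case 2: $v\le v_0<1$ for a fixed $v_0$.}
Let $g_i$ be the part of $f_i$ contributed by the event $\{R_i>K_i\}$, and let $s_i=\|g_i\|_p/\|z\|_p$.
The function $f_i-g_i$ is at most the density of $\min(R_i,K_i)U_i$. Subadditivity of $x^p$ and \eqref{eq:mom} therefore give
$1\le v_i^{pb/2}+s_i^p$. By concavity, $1\le v^{pb/2}+(\sum\lambda_is_i)^p$. So $\sum\lambda_is_i$ stays bounded away from zero.

Let $\pi_i=\PP(R_i>K_i)$. Then $\sum\pi_i\le v/\eta^2\le\eta^{-2}$. Also $\pi_iK_i^b\|f_U\|_p\le\|g_i\|_p\le\|z\|_p$, so
eventually all $\pi_i\le1/2$, and $\prod(1-\pi_i)\ge e^{-2/\eta^2}$. Keep only the disjoint events on which exactly one
radius exceeds its threshold. The reverse Minkowski inequality gives
\[
\|f_S\|_p\ge e^{-2/\eta^2}\sum_i\lambda_i^{b/2}\|g_i\|_p
\ge e^{-2/\eta^2}\lambda_*^{b/2-1}\|z\|_p\sum_i\lambda_is_i\longrightarrow\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds]
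We follow the idea of \cite{LMM}. Let $X$ have a symmetric decreasing density, identity covariance, and a finite moment of
some order $s\ge2$ with $s>b$. The normalized sums $S_k$ of independent copies of $X$ have bounded moments of order $s$.
By H\"older's inequality,
\[
\int_{|x|>L}f_{S_k}^p\le(\E|S_k|^s)^p\Big(\int_{|x|>L}|x|^{-sp/(1-p)}dx\Big)^{1-p},
\]
which tends to zero as $L\to\infty$, uniformly in $k$. Together with convergence in $L^1$, this gives
$N_p(S_k)\to N_p(G)$. So any valid constant satisfies $c\le N_p(G)/N_p(X)$.

If $b<2$, take $X=Z$ and $s=2$. If $b\ge2$, consider the function $(e+|x|)^{-n-2}(\log(e+|x|))^{-(n+2)/n}$. It has a finite second
moment, while its $p$-th power is not integrable. Its restrictions to large balls, normalized to unit mass and identity
covariance, have $N_p\to\infty$. Hence no $c>0$ is valid.
\end{proof}

\section{Towards the remaining cases}\label{sec:rest}

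The Main Theorem also gives information outside its range. Replacing each $X_i$ by a vector of $j$ independent copies leaves
all entropy powers unchanged. So for every $p>1$ and every $n$, inequality \eqref{eq:main} holds with the constant $c_{p,jn}$,
where $j$ is chosen so that the Main Theorem applies in dimension $jn$. This constant is strictly larger than
$p^{1/(p-1)}/e$, because $h_p(Z)<h_1(G)$.

The constant $c_{p,n}$ itself is not always valid. For two independent uniform variables on $[0,1]$,
\[
\frac{N_p(X_1+X_2)}{N_p(X_1)+N_p(X_2)}=\frac12\Big(\frac{p+1}2\Big)^{2/(p-1)} .
\]
As $p\to\infty$ this tends to $1/2$, whereas $c_{p,1}\to\pi/6>1/2$. Thus \eqref{eq:main} fails on the line for all large $p$.
We know of no such obstruction in higher dimensions.

\begin{conj}
Inequality \eqref{eq:main} holds for all $n\ge2$ and all $p>n/(n+2)$, $p\neq1$.
\end{conj}

\end{document}
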